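\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[A short proof of Knutsen's criteria]{A short proof of Knutsen's criteria for $k$th-order embeddings of $K3$ and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knutsen's numerical characterization of $k$-very ample and $k$-spanned line bundles on $K3$ surfaces. One dimension count replaces the study of nonsimple vector bundles, and one quadratic identity replaces Saint-Donat's theory of linear systems. The same two steps give the criterion for Enriques surfaces, and lead to the criterion for birational $k$-very ampleness.
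\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth connected complex projective surface and $L$ a line bundle on it. We say that a finite subscheme $Z$ \emph{fails} for $L$ if $H^0(L)\to H^0(L\otimes\OO_Z)$ is not onto. One calls $L$ \emph{$k$-very ample} if no subscheme of length $k+1$ fails, and \emph{$k$-spanned} if no curvilinear one does. Asking this only of the subschemes of some nonempty Zariski-open set defines \emph{birational} $k$-very ampleness and $k$-spannedness.

Reider's method \cite{Re}, as extended in \cite{BFS,BS}, gives sufficient conditions for $K_S+L$ to be $k$-very ample when $L$ is nef and $L^2\geq 4k+5$. Terakawa \cite{T} proved their necessity in Kodaira dimension zero. Knutsen \cite{K} then settled $K3$ surfaces in all degrees. His main theorem is the following, to which we have added condition d).

\begin{thm}\label{k3}
For a big and nef line bundle $L$ on a $K3$ surface and an integer $k\geq0$, the following are equivalent:
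\begin{itemize}
\item[a)] $L$ is $k$-very ample;
\item[b)] $L$ is $k$-spanned;
\item[c)] $L^2\geq4k$, and no effective divisor $D$ satisfies
\[
2D^2\leq L.D\leq D^2+k+1\leq 2k+2, \tag{$*$}
\]
where it is part of $(*)$ that the first inequality is an equality exactly when $L\sim2D$ and $L^2\leq4k+4$, and the last exactly when $L\sim 2D$ and $L^2=4k+4$;
\item[d)] $L^2\geq4k$, and $A.B\geq k+2$ whenever $L\sim A+B$ with $A,B$ effective and nonzero.
\end{itemize}
Moreover, if some effective divisor satisfies $(*)$, then some smooth curve does. For every such curve $D$, the bundle $L|_D$ is not $k$-spanned.
\end{thm}

We also prove the two companion theorems of \cite{K}. For the first, see also Szemberg \cite{Sz}.

\begin{thm}\label{enr}
For a big and nef line bundle $L$ on an Enriques surface and an integer $k\geq0$, the following are equivalent:
\begin{itemize}
\item[a)] $L$ is $k$-very ample;
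\item[b)] $L$ is $k$-spanned;
\item[c)] no divisor $D>0$ has $D^2=-2$ and $L.D\leq k-1$, or $D^2=0$ and $L.D\leq k+1$.
\end{itemize}
\end{thm}

Write $(**)$ for $(*)$ together with $D^2\geq0$ and $(L^2,D^2)\neq(4k+2,k)$.

\begin{thm}\label{bir}
Let $L$ be big and globally generated on a $K3$ surface, let $c$ be the Clifford index of the smooth curves in $|L|$, and let $k\geq1$. The following are equivalent:
\begin{itemize}
\item[a)] $L$ is birationally $k$-very ample;
\item[b)] $L$ is birationally $k$-spanned;
\item[c)] $L^2\geq4k$, and $(**)$ holds for no effective divisor;
\item[d)] $L^2\geq4k$, and $(**)$ holds for no smooth curve;
\item[e)] every smooth $C\in|L|$ has gonality at least $k+2$;
\item[f)] either $c\geq k$, or $c=k-1$ and every smooth $C\in|L|$ has gonality $c+3$;
\item[g)] $\omega_C$ is $k$-spanned for every smooth $C\in|L|$;
\item[h)] $L^2\geq4k$, and no globally generated bundle $E$ of rank two has $H^1(E)=H^2(E)=0$, $\det E=L$ and $c_2(E)\leq k+1$.
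\end{itemize}
In the second case of f), $L\sim2D+\Gamma$ for smooth curves $D,\Gamma$ with $D^2=k$, $\Gamma^2=-2$ and $D.\Gamma=1$.
\end{thm}

Items f) and h) are slightly amended from \cite{K}. Remark \ref{amend} shows that both changes are necessary.

In \cite{K}, a minimal failing subscheme gives a rank two bundle, which is shown to be nonsimple and is analysed with a lemma of Donagi and Morrison \cite{DM}. The smooth curve is then reached by a series of reductions resting on Saint-Donat's structure theorems \cite{SD}. Bridgeland stability gives another route to results of Reider type \cite{AB,BFPS}, with heavier foundations.

Here a count of sections shows that \emph{any} line bundle on a $K3$ surface which has at least $2k+2$ sections and is not $k$-very ample decomposes as $A+B$ with $A.B\leq k+1$. The identity (\ref{id}) below shows that a minimal summand is numerically $2$-connected. The same count with $k=0$ then shows that it is linearly equivalent to a smooth curve. No stability, endomorphisms, Cayley--Bacharach condition or results of \cite{SD} are needed.

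Section \ref{back} lists the standard facts we use. Theorem \ref{k3} is proved in Sections \ref{dec}--\ref{k3sec}, Theorem \ref{enr} in Section \ref{enrsec}, and Theorem \ref{bir} in Sections \ref{birsec} and \ref{cliffsec}.

\begin{rem}
Several ingredients are borrowed. The extension (\ref{ext}), and the use of $c_2$ to bound $A.B$, belong to Reider's method. Finding two sections with zero wedge product by counting dimensions is the classical Castelnuovo--de Franchis argument; see \cite[Lemma 3.9]{PR} for bundles on curves. Its bilinear version is Hopf's lemma. For Lazarsfeld--Mukai bundles on $K3$ surfaces, closely related observations appear in \cite[Lemma 4.5]{AFRW} and \cite{Ra}.

From \cite{K} we keep the failing subschemes of Section \ref{k3sec}, the use of isotropic divisors in Section \ref{enrsec}, and the outline of the last two sections. The end of Proposition \ref{birfail} is a version of \cite[Lemma 2.2]{CP}. Our contribution is the formulation of Proposition \ref{key} without positivity hypotheses and its combination with Lemma \ref{min}. No result of \cite{K} is assumed.
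\end{rem}

\section{Notation and Standard Facts}\label{back}

From now on $S$ is a $K3$ or Enriques surface and $L$ is big and nef. The canonical class $K$ satisfies $2K\sim0$ and $H^1(\OO_S)=H^1(K)=0$, and $H^1(L)=H^2(L)=0$ by Kawamata--Viehweg vanishing. Curves are irreducible, $D>0$ means effective and nonzero, and the \emph{degree} of a divisor on $S$ is taken with respect to a fixed ample class.

The intersection form is even. A curve of negative square is smooth and rational with square $-2$; we call it a $(-2)$-curve. If $N.D>0$ for some nef $N$, then $h^2(D)=0$, and Riemann--Roch gives
\begin{equation}\label{rr}
h^0(D)\geq\tfrac12D^2+\chi(\OO_S).
\end{equation}
Here $\chi(\OO_S)$ is $2$ in the $K3$ case and $1$ in the Enriques case. By the Hodge index theorem, $L^2D^2\leq(L.D)^2$, with equality only for numerically proportional classes. In particular, $D>0$ and $L.D=0$ imply $D^2<0$. Numerical and linear equivalence agree on a $K3$ surface.

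A failing subscheme still fails after points are added to it. An effective divisor $Z$ on a smooth curve $C$ of genus $g$ fails for $\omega_C$ if and only if $h^0(\OO_C(Z))\geq2$. The gonality of $C$ is at most $\lfloor (g+3)/2\rfloor$ \cite[Ch.~V]{ACGH}. If $S$ is $K3$ and $C\in|L|$, then $g=\frac12L^2+1$ and $H^0(L)$ surjects onto $H^0(\omega_C)$, so $Z$ fails for $L$ exactly when it fails for $\omega_C$.

A \emph{decomposition} of a class $M$ is a relation $M\sim A+B$ with $A,B>0$. We call $M$ \emph{$m$-connected} if $A.B\geq m$ for all its decompositions. Put
\[ q(D)=D.(L-D), \]
so that
\begin{equation}\label{id}
q(A)+q(B)=q(A+B)+2A.B .
\end{equation}
The inequalities in $(*)$ read $D^2\leq q(D)\leq k+1$, and $L\sim 2D$ gives $L^2=4D^2=4q(D)$. Hence $(*)$ is equivalent to
\begin{equation}\label{star}
q(D)\leq k+1,\quad\text{and either } D^2<q(D)\text{ or }L\sim2D .
\end{equation}

\begin{lemma}\label{easy}
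Let $D>0$.
\begin{itemize}
\item[a)] If $2L.D\leq L^2$, then $D^2\leq q(D)$, with equality only if $L\equiv2D$.
\item[b)] If $D^2<0$, then $D$ contains a $(-2)$-curve $\Gamma$ with $q(\Gamma)\leq q(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If $L.D=0$, then $D^2<0<q(D)$. Otherwise use $L^2D^2\leq(L.D)^2\leq\frac12L^2(L.D)$.

b) Some component $\Gamma$ has negative square, and $q(\Gamma)=L.\Gamma+2\leq L.D-D^2$.
\end{proof}

\section{A Decomposition when $k$-very Ampleness Fails}\label{dec}

The line bundle in the next statement need not be nef or big.

\begin{prop}\label{key}
Let $M$ be a line bundle on $S$ with $h^0(M)\geq2k+2$ and $h^0(M+K)\geq2k+2$. If $M$ is $(k+2)$-connected, then it is $k$-very ample.
\end{prop}

\begin{proof}
Put $n=h^0(M)$ and suppose that $Z$, of length $k+1$, fails. Then $h^0(M\otimes\II_Z)\geq n-k$ and $H^1(M\otimes\II_Z)\neq0$. Serre duality gives a nonsplit extension
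\begin{equation}\label{ext}
0\to K\to E_0\to M\otimes\II_Z\to0 .
\end{equation}
A map $E_0\to K$ is zero on $K$, since (\ref{ext}) does not split, and is therefore zero, since $H^0(K-M)=0$. The double dual $E$ of $E_0$ is a vector bundle containing $E_0$ and equal to it off $Z$. Using $H^1(K)=0$, we get
\[
\det E=M+K,\quad c_2(E)\leq k+1,\quad \Hom(E,K)=0,\quad h^0(E)\geq h^0(K)+n-k .
\]

Let $S$ be $K3$. The Grassmannian of $2$-dimensional subspaces of $H^0(E)$ has dimension at least $2(n-k-1)\geq n$. The vanishing of $s\wedge t\in H^0(M)$ amounts to $n$ linear equations in the Pl\"ucker coordinates. So $s\wedge t=0$ for two independent sections $s,t$.

Let $S$ be Enriques. Twisting (\ref{ext}) by $K$ gives $h^0(E\otimes K)\geq h^0(M+K)-k\geq k+2$. So the Segre variety $\PP H^0(E)\times\PP H^0(E\otimes K)$ has dimension at least $n$. As before, $s\wedge t\in H^0(M)$ vanishes for some nonzero $s\in H^0(E)$ and $t\in H^0(E\otimes K)$.

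In both cases, saturating the subsheaf generated by $s$ gives
\begin{equation}\label{sat}
0\to A\to E\to (B+K)\otimes\II_Y\to0,
\end{equation}
with line bundles $A,B$ and a finite scheme $Y$ such that
\[
M\sim A+B,\qquad A.B+\length Y=c_2(E)\leq k+1 .
\]
The effective class $A$ is nontrivial, because $t$ is a second section of $A$ in the first case and a section of $A+K$ in the second. Thus $\Hom(A,K)=0$, the composite $A\to E\to M$ is nonzero, and $B$ is effective. Finally, $B$ is nontrivial because $\Hom(E,K)=0$. So $M$ is not $(k+2)$-connected.
\end{proof}

\section{Minimal Divisors and Smooth Curves}

If $L$ is not $(k+2)$-connected, then one summand of a suitable decomposition satisfies
\begin{equation}\label{small}
D>0,\qquad q(D)\leq k+1,\qquad 2L.D\leq L^2 .
\end{equation}

\begin{lemma}\label{min}
Let $D$ have least degree among the divisors satisfying {\rm(\ref{small})}. Then $2A.B\geq k+3$ for every decomposition $D\sim A+B$. In particular, $D$ is $2$-connected.
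\end{lemma}

\begin{proof}
Since $L$ is nef, minimality forces $q(A)\geq k+2$ and $q(B)\geq k+2$. Apply (\ref{id}).
\end{proof}

\begin{lemma}\label{smooth}
A $2$-connected divisor $D>0$ is a $(-2)$-curve or is nef. If it is nef and $S$ is $K3$, then $|D|$ is base point free and its general member is a smooth curve.
\end{lemma}

\begin{proof}
A curve $\Gamma$ with $\Gamma.D<0$ is a $(-2)$-curve in $D$ with $\Gamma.(D-\Gamma)\leq1$, so $D=\Gamma$. If $D$ is nef and $S$ is $K3$, then $h^0(D)\geq2$ by (\ref{rr}), and Proposition \ref{key} with $k=0$ shows that $|D|$ is base point free. Its general member is smooth by Bertini's theorem, and connected by $2$-connectedness.
\end{proof}

\begin{prop}\label{equiv}
If $S$ is $K3$ and $L^2\geq4k$, the following are equivalent:
\begin{itemize}
\item[i)] $L$ is not $(k+2)$-connected;
\item[ii)] a smooth curve satisfies $(*)$;
\item[iii)] an effective divisor satisfies $(*)$.
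\end{itemize}
The implication i) $\Rightarrow$ ii) holds for any value of $L^2$.
\end{prop}

\begin{proof}
Assume i). The divisor of Lemma \ref{min} satisfies (\ref{star}) by Lemma \ref{easy}\,a), and may be taken to be a smooth curve by Lemma \ref{smooth}. This gives ii), hence iii).

Let $D$ satisfy $(*)$ and put $F=L-D$. For i) it suffices to show $F>0$, which is clear if $L\sim2D$. Otherwise $D^2\leq k$ and $L.D\leq2k+1<L^2$. Then $L.F>0$ and
\begin{equation}\label{res}
F^2=L^2-L.D-q(D)\geq k-2,
\end{equation}
so $F>0$ by (\ref{rr}).
\end{proof}

\section{$k$-spannedness on $K3$ Surfaces}\label{k3sec}

In this section $S$ is a $K3$ surface.

\begin{lemma}\label{fail}
Let $D$ be a smooth curve satisfying $(*)$. Then $(L-D)|_D$ has a nonzero section, and the zero divisor $Z$ of any such section fails for $L|_D$. In particular, neither $L|_D$ nor $L$ is $k$-spanned.
\end{lemma}

\begin{proof}
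Let $p$ be the genus of $D$. The bundle $(L-D)|_D$ has degree $q(D)\leq k+1$. If $p\leq1$, this degree is positive, and if $p\geq2$, it is at least $D^2=2p-2\geq p$. So $Z$ exists and is nonempty. By adjunction $L|_D=\omega_D(Z)$, and $h^0(\omega_D(Z))-h^0(\omega_D)=\deg Z-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
Proposition \ref{equiv} gives c) $\Leftrightarrow$ d). If $L^2\geq 4k$, then $h^0(L)\geq2k+2$, so Proposition \ref{key} gives d) $\Rightarrow$ a). Clearly a) $\Rightarrow$ b).

Assume b). Then $L$ is globally generated, so $|L|$ contains a smooth curve. If $L^2<4k$, this curve has genus at most $2k$, so it carries a pencil of degree at most $k+1$, whose members fail for $L$. Hence $L^2\geq4k$, and c) follows from Proposition \ref{equiv} and Lemma \ref{fail}.

The same two results give the final assertions, apart from the existence of the smooth curve when $L^2<4k$, which is treated in the next remark.
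\end{proof}

\begin{rem}
In \cite[Prop.~5.1]{K} the smooth curve is constructed only for $L^2\geq4k$. For $L^2<4k$ there may be no divisor satisfying $(*)$, as when $L$ generates the Picard group. For completeness we check that if there is one, there is a smooth one. This is not used elsewhere.

Take $D$ of least degree satisfying $(*)$. Every $G>0$ with $G^2\leq0$ and $q(G)\leq k+1$ satisfies (\ref{star}). By Proposition \ref{equiv} and Lemma \ref{easy}\,b), we may assume $L\not\sim2D$ and $D^2\geq0$. Thus $D^2\leq k$, $L.D\leq2k+1$ and $h^0(D)\geq2$.

Suppose $D.\Gamma=-m<0$ for a curve $\Gamma$. For $j>0$ we have $h^0(j\Gamma)=1$, so $h^0(j\Gamma-D)=0$, and $D-j\Gamma>0$ whenever its square is at least $-2$. If $D^2=0$, then $D-m\Gamma$ has square $0$ and contradicts minimality. If $D^2\geq2$, then $G=D-2\Gamma$ has $G^2\geq-2$. Minimality gives $L.\Gamma\geq k$, so $L.G\leq1$. Hence $G^2\leq0$ and $q(G)\leq3\leq k+1$, again a contradiction. So $D$ is nef.

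Suppose $D\sim A+B$ is a decomposition with $A.B\leq1$. Nefness gives $A^2,B^2\geq0$, and by the index theorem we may assume $A^2=0$. We may also assume $L.A\leq L.B$: by symmetry if $B^2=0$, and otherwise because $(B-A)^2\geq0$ and $D.(B-A)>0$ make $B-A$ effective. Then $q(A)=L.A\leq k$, a contradiction. So $D$ is $2$-connected, and Lemma \ref{smooth} applies.
\end{rem}

\section{$k$-spannedness on Enriques Surfaces}\label{enrsec}

We need one property of the Enriques lattice \cite[\S2.7]{CD}: if $D>0$ and $D^2>0$, there is a divisor $f$ with
\begin{equation}\label{iso}
f>0,\qquad f^2=0,\qquad f.D\leq\sqrt{D^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{enr}]
Condition c) says that no $D>0$ with $D^2\in\{-2,0\}$ has $q(D)\leq k+1$. Clearly a) $\Rightarrow$ b).

c) $\Rightarrow$ a). Applying (\ref{iso}) to $L$ gives $L^2\geq(k+2)^2\geq4k+4$, so $L$ and $L+K$ have enough sections for Proposition \ref{key}. If a) is false, we may therefore take $D$ as in Lemma \ref{min}. By c), Lemma \ref{smooth} and Lemma \ref{easy}\,a), it is nef and $0<D^2\leq k+1$. Take $f$ as in (\ref{iso}). Then $f.D\leq\lfloor\sqrt{D^2}\rfloor\leq\frac12D^2$, so $(D-f)^2\geq0$ and $D.(D-f)>0$. Thus $D-f>0$ by (\ref{rr}). But $2f.(D-f)\leq2\sqrt{k+1}\leq k+2$, contrary to Lemma \ref{min}.

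b) $\Rightarrow$ c). Suppose $D>0$ has $D^2=-2$ and $L.D\leq k-1$. Lemma \ref{easy}\,b) gives a smooth rational curve $\Gamma$ with $h^0(L|_\Gamma)\leq k$, and any $k+1$ points of $\Gamma$ fail.

Suppose instead that $D^2=0$ and $L.D\leq k+1$. Choosing $L.D$ minimal, we have $L.D<L^2$ by (\ref{iso}). As $L$ is globally generated, a general $C\in|L|$ is smooth, and $Z=C\cap D$ is curvilinear of length $L.D$. The equation of $C$ vanishes on $Z$ but not on $D$, so
\[
h^0(L\otimes\II_Z)\geq1+h^0(L-D)\geq 1+h^0(L)-L.D
\]
by (\ref{rr}). Thus $Z$ fails.
\end{proof}

\section{Birational $k$-very Ampleness and Gonality}\label{birsec}

From now on $S$, $L$ and $k$ are as in Theorem \ref{bir}. By Theorem \ref{k3} with $k=0$, the class $L$ is $2$-connected. An effective divisor $G$ has $h^0(G)\geq2$ if and only if some member of $|G|$ has a component of nonnegative square. This follows from (\ref{rr}) and the fact that the countably many $(-2)$-curves do not cover $S$.

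Call a decomposition $L\sim A+B$ \emph{moving} if $h^0(A),h^0(B)\geq2$. If such decompositions exist, let $e\geq2$ be the least value of $A.B$ among them, and call the summands of those attaining it \emph{extremal}.

\begin{lemma}\label{extr}
An extremal divisor $G$ is $1$-connected and has $G^2\geq0$. If $G\sim A+B$ is a decomposition with $A.B=1$ and $A^2\geq B^2$, then $A$ is extremal and $q(B)=2$.
\end{lemma}

\begin{proof}
Let $G_0$ be a component of a member of $|G|$ with $G_0^2\geq0$. Then $e\leq q(G_0)\leq L.G=e+G^2$, so $G^2\geq0$. Now let $G\sim A+B$ with $A.B\leq1$ and $A^2\geq B^2$. From $A^2+B^2\geq-2$ we get $A^2\geq0$, so $A+(L-A)$ is moving and $q(A)\geq e$. Also $q(B)\geq2$. By (\ref{id}), both are equalities and $A.B=1$.
\end{proof}

Whenever $e$ is defined, fix an extremal $D$ with $L.D$ minimal and, subject to that, of least degree. It is $2$-connected by Lemma \ref{extr}. So $|D|$ is base point free, and we take $D$ to be a smooth curve. Since $L-D$ is extremal, $2L.D\leq L^2$. Thus if $e\leq k+1$, then $D$ satisfies $(*)$, and either it satisfies $(**)$ or
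\begin{equation}\label{exc}
L^2=4k+2,\qquad D^2=k,\qquad e=k+1,\qquad L.D=2k+1 .
\end{equation}

Let $U$ be the complement of the $(-2)$-curves $\Gamma$ with $L.\Gamma\leq L^2$. These are finite in number, because $L^\perp$ is negative definite.

\begin{prop}\label{birok}
If $L^2\geq4k$ and no smooth curve satisfies $(**)$, then no $Z\subset U$ of length $k+1$ fails for $L$.
\end{prop}

\begin{proof}
Suppose $Z$ fails, and construct (\ref{ext}) and (\ref{sat}) with $M=L$. The section $\sigma$ of $E$ given by (\ref{ext}) has no zeros off $Z$. It does have a zero: otherwise $H^1(-L)=0$ gives $E\simeq\OO_S\oplus L$, whereas $\Hom(E,\OO_S)=0$.

Sections of $A$ vanish along curves, so $\sigma$ has nonzero image in $H^0(B)$. The divisor of this image meets $U$, so it has a component of nonnegative square. Hence $L\sim A+B$ is moving, $e\leq k+1$, and (\ref{exc}) holds. It follows that $Y=\emptyset$, that $A$ and $B$ are extremal, and that $L.A=L.B=2k+1$.

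The class $\delta=B-A$ has $\delta^2=-2$, $L.\delta=0$ and $B.\delta=-1$, and one of $\pm\delta$ is effective. If $-\delta>0$, then $h^0(-\delta)=1$, so $\Ext^1(B,A)=H^1(-\delta)=0$ and we may interchange $A$ and $B$. So assume $\delta>0$. Some component $\Gamma$ of $\delta$ has $L.\Gamma=0$ and $B.\Gamma<0<A.\Gamma$. Then $\sigma|_\Gamma$ is a section of $A|_\Gamma$ and has a zero. This zero lies outside $U$, a contradiction.
\end{proof}

\begin{prop}\label{birfail}
If $L^2\geq4k$ and some effective divisor satisfies $(**)$, then $L$ is not birationally $k$-spanned, and some smooth curve in $|L|$ has a pencil of degree $e\leq k+1$.
\end{prop}

\begin{proof}
Let $D_0$ satisfy $(**)$. Either $L\sim2D_0$ or (\ref{res}) gives $(L-D_0)^2\geq0$. So $D_0+(L-D_0)$ is moving and $e\leq k+1$. If (\ref{exc}) held, $D_0$ would be extremal with $L.D_0\geq2k+1$, forcing $D_0^2=k$. Hence $D$ satisfies $(**)$. Put $F=L-D$.

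We claim that $F|_D$, of degree $e\geq D^2$, is base point free. If $e=D^2$, it is $\omega_D$. If $e\geq D^2+2$, its degree is at least twice the genus. Suppose $e=D^2+1$. Then $\Delta=L-2D$ has $D.\Delta=1$ and $\Delta^2=L.\Delta-2\geq-2$. If $\Delta^2=-2$, then $4D^2+2=L^2\geq4k$, which leads to (\ref{exc}). If $\Delta^2\geq0$, then $2D+\Delta$ is moving, so $e=2$, although $e$ is odd. This proves the claim.

The claim applies to every smooth member of $|D|$. So the failing schemes of Lemma \ref{fail} can be found in any nonempty open set.

If $D^2=0$, then $|D|$ cuts the required pencil on every smooth curve in $|L|$. Let $D^2>0$, so that $F\sim D$ or $e\geq3$. There is a divisor $R\geq0$ with $L.R=0$ such that $F'=F-R$ is extremal and $2$-connected. Indeed, if $F\sim D$, take $R=0$. If $e\geq3$, take $R$ of greatest degree with $L.R=0$ and $F'$ extremal. A decomposition $F'\sim A+B$ as in Lemma \ref{extr} would have $q(B)=2<e$, hence $B^2<0$ and $L.B=0$, and we could replace $R$ by $R+B$.

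Thus $|F'|$ is base point free. The divisors $D+R$ and $F$ are extremal, hence $1$-connected. So $D\cup R$ is connected, and $H^1(F)=0$ by Ramanujam's lemma that $h^0(\OO_F)=1$ \cite[II.12]{BPV}. Choose a reduced divisor $Z$ of $F|_D$ disjoint from $R$. The sequence
\[
0\to F\to L\otimes\II_Z\to\omega_D\to0
\]
is exact on sections. So $|L\otimes\II_Z|$ has no base point on $D\setminus Z$, and its general member is smooth along $Z$. As $L.R=0$, a member contains each connected component of $R$ that it meets. These components all meet $D\setminus Z$, so there is no base point on $R$. The subsystem $D+R+|F'|$ excludes base points elsewhere.

By Bertini's theorem, $Z$ lies on a smooth $C\in|L|$. It moves in a pencil on $C$, because it fails for $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bir}, parts a)--e) and g)]
By Section \ref{back}, e) $\Leftrightarrow$ g). If a smooth $C\in|L|$ has gonality at most $k+1$, a general member of a minimal pencil fails for $L$ and avoids any given finite subset of $C$. When $L^2<4k$ this applies to every $C$, so a)--e) are all false.

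Let $L^2\geq4k$. The same observation and Proposition \ref{birok} show that d) implies a) and e). By Proposition \ref{birfail}, each of b) and e) implies c). The implications a) $\Rightarrow$ b) and c) $\Rightarrow$ d) are trivial.
\end{proof}

\section{The Clifford Index and Rank Two Bundles}\label{cliffsec}

Recall that $\Cliff P=\deg P-2h^0(P)+2$ for a line bundle $P$ on a smooth curve $C$. The Clifford index of $C$ is the least value of $\Cliff P$ with $h^0(P),h^1(P)\geq2$; in genus $2$ or $3$ it is the gonality minus $2$. As in \cite{K}, items f) and h) use three published results.
\begin{itemize}
\item[(A)] The smooth curves in $|L|$ share one Clifford index $c$. If $c<\lfloor L^2/4\rfloor$, there is a moving decomposition $L\sim A+B$ with $A.B=c+2$ (\cite{GL}, in the form of \cite[(2.3)]{M}).
\item[(B)] A curve of Clifford index $c$ has gonality $c+2$ or $c+3$ \cite{CM}.
\item[(C)] Let $P$ be a line bundle on a smooth $C\in|L|$ with $h^0(P)=2$, such that $P$ and $\omega_C\otimes P^{-1}$ are base point free. Then there is a globally generated rank two bundle $E$ on $S$ with $H^1(E)=H^2(E)=0$, $\det E=L$ and $c_2(E)=\deg P$ \cite{La}.
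\end{itemize}

\begin{proof}[End of the proof of Theorem \ref{bir}]
By (B), e) $\Leftrightarrow$ f). In the second case of f), condition d) holds and (A) gives $e\leq k+1$, so (\ref{exc}) holds. Then $\Delta=L-2D$ has $\Delta^2=-2$, $L.\Delta=0$ and $D.\Delta=1$. Hence it is effective, with a component $\Gamma$ such that $D.\Gamma=1$, $L.\Gamma=0$ and $\Gamma^2=-2$. Now $(\Delta-\Gamma)^2=0=L.(\Delta-\Gamma)$, so $\Delta=\Gamma$.

Assume b), so that $L^2\geq4k$. If a bundle $E$ as in h) existed, its general section would vanish on a reduced scheme $Z$ of length at most $k+1$ inside any given nonempty open set. The sequence $0\to\OO_S\to E\to L\otimes\II_Z\to0$ and $H^2(E)=0$ give $H^1(L\otimes\II_Z)\neq0$. So $Z$ would fail, and h) follows.

Finally, let $L^2\geq 4k$ and suppose c) is false. Proposition \ref{birfail} gives $P$ of degree $e\leq k+1$ with $h^0(P)\geq2$ on a smooth $C\in|L|$. The genus is at least $2k+1$, so $h^1(P)\geq2$ and $c\leq\Cliff P\leq e-2<\lfloor L^2/4\rfloor$. By (A), $e\leq c+2$. Thus $h^0(P)=2$ and $\Cliff P=c$. Neither $P$ nor $\omega_C\otimes P^{-1}$ has a base point, since removing it would lower the Clifford index. By (C), h) is false.
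\end{proof}

\begin{rem}\label{amend}
In the arXiv text of \cite{K}, the first case of f) also demands a curve of gonality $c+2$. But \cite[Thm.~4.3]{ELMS} gives systems with $c\geq1$ whose smooth members all have gonality $c+3$. For $k=c$ they satisfy e) and not that form of f).

Also, h) is stated there without $L^2\geq4k$. Take a smooth quartic surface, $L=\OO_S(1)$ and $k=2$, so that e) is false. No bundle as in h) exists. Indeed, $c_2(E)\leq2$ would contradict very ampleness, by the argument above. If $c_2(E)=3$, then $h^0(E)=3$, so $E$ is the quotient of $\OO_S^3$ by $L^{-1}$, which gives $c_2(E)=4$.
\end{rem}

\noindent\emph{Mathematics Subject Classification:} 14J28, 14C20.

\noindent\emph{Key words:} $K3$ surface, Enriques surface, $k$-very ample line bundle, numerical connectedness.

\end{document}
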